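# Two axioms for left and right homomorphism indistinguishability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise, by two axioms each, all equivalence relations obtained by counting homomorphisms from a class of graphs and all those obtained by counting homomorphisms into a class of graphs. The characterisations also hold for relational structures. Previously, only counts from componental graph classes had been characterised. We prove that our axioms have the least possible logical complexity: both families of relations are $\mathbf\Pi^0_3$-complete. Finally, we show that a non-trivial relation on simple graphs belonging to both families determines the bipartite double cover.

## 1. Introduction

Let $\mathcal C$ be the class of finite simple graphs, of finite graphs with loops allowed, or of finite structures over a finite relational signature. We work up to isomorphism and include the empty structure $\mathbf 0$. We write $+$ for disjoint union, $\times$ for the categorical product, and $|G|$ for the number of vertices.

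An equivalence relation $\approx$ on $\mathcal C$ is a **left relation** if, for some $\mathcal F\subseteq\mathcal C$,
$$G\approx H\iff \hom(F,G)=\hom(F,H)\ \text{ for all }F\in\mathcal F.$$
It is a **right relation** if the same holds with $\hom(G,F)=\hom(H,F)$. Atserias, Kolaitis and Wu [1] asked for characterisations of both kinds.

### Previous work

The best previous result is due to van Dobben de Bruyn, Marquès, Roberson, Seppelt, Spitzer and Zeman [2, Theorems 3.6 and 3.7]. Call $\mathcal F$ *componental* if $F_1+F_2\in\mathcal F\iff F_1,F_2\in\mathcal F$. Write $G\simeq_\ell H$ if $G$ and $H$ have the same multiset of induced subgraphs on at most $\ell$ vertices. They prove that a relation on graphs with loops allowed is a left relation over a componental class if and only if:

- (i) $G\approx H$ implies $G\times K\approx H\times K$;
- (ii) $G\approx H$ implies $G+K\approx H+K$;
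- (iii) $G+K\approx H+K$ implies $G\approx H$;
- (iv) $nG\approx nH$ with $n\ge1$ implies $G\approx H$;
- (v) if for every $\ell$ there are $k\ge1$ and $G'\simeq_\ell H'$ with $kG+H'\approx kH+G'$, then $G\approx H$.

For simple graphs they add:

- (vi) if $G\times K_n\approx H\times K_n$ for all $n$, then $G\approx H$.

Non-componental classes, right relations and a categorical version are left open in [2, Section 5]. We settle all three.

### Results

The **left $\ell$-deck** $D^L_\ell(G)$ is the multiset of induced substructures of $G$ on at most $\ell$ vertices. The **right $\ell$-deck** $D^R_\ell(G)$ is the multiset of quotients $G/P$, where $P$ ranges over the partitions of $V(G)$ into at most $\ell$ blocks. A tuple of blocks is related in $G/P$ if some tuple of representatives is related in $G$. For simple graphs, only partitions into independent sets are used.

For $*\in\{L,R\}$, write $G\approx^*_\ell H$ if there are $k\ge1$, $m\ge0$ and pairs $A_1\approx B_1,\dots,A_m\approx B_m$ such that, as multisets,
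$$k\,D^*_\ell(G)+\sum_{i=1}^m D^*_\ell(A_i)=k\,D^*_\ell(H)+\sum_{i=1}^m D^*_\ell(B_i).\tag{1}$$

**Theorem 1.** An equivalence relation $\approx$ on $\mathcal C$ is a left relation if and only if

- **(L1)** $G\approx H$ implies $G\times K\approx H\times K$;
- **(L2)** if $G\approx^L_\ell H$ for all $\ell$, then $G\approx H$.

It is a right relation if and only if

- **(R1)** $G\approx H$ implies $G+K\approx H+K$;
- **(R2)** if $G\approx^R_\ell H$ for all $\ell$, then $G\approx H$.

Both halves follow from one categorical statement, Proposition 7. They also strengthen [2] in its own setting.

**Corollary 2.** For graphs, with or without loops, axioms (i), (ii) and (v) alone characterise the left relations over componental classes.

One might hope to replace the infinitary axioms (v), (L2) and (R2) by simpler ones. To make this precise, regard a binary relation as a point of the Cantor space $2^{\mathcal C\times\mathcal C}$.

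**Theorem 3.** For graphs, with or without loops, each of the following sets is $\mathbf\Pi^0_3$-complete: the left relations, the left relations over componental classes, and the right relations.

Thus the quantifier complexity of Theorem 1 is optimal. In particular, no finitary axiomatisation exists, even with infinitely many axioms: axioms whose instances each mention finitely many statements $G\approx H$ define a closed set.

None of the parameters in (L2) can be bounded either.

**Theorem 4.** Consider simple graphs.

(a) The left half of Theorem 1 becomes false if $k$ in (1) is bounded by a constant. The same happens if the number of distinct pairs $(A_i,B_i)$ is bounded by a constant.

(b) Given $A,B,G,H$, it is undecidable, and in fact $\Pi^0_1$-complete, whether every left relation with $A\approx B$ satisfies $G\approx H$. Consequently, for the relation generated by $(A,B)$ under (L1), no computable function of $A,B,G,H$ bounds the levels $\ell$ that must be checked in (L2).

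Our last result limits the overlap of the two families.

**Theorem 5.** Suppose that a relation $\approx$ on simple graphs is both left and right. Then either all graphs are related, or $G\approx H$ implies $G\times K_2\cong H\times K_2$.

It is shown in [1] that fractional isomorphism, cospectrality and equivalence in $k$-variable counting logic ($k\ge2$) are not right relations. Theorem 5 gives this conclusion for every non-trivial left relation that fails to determine $\hom(J,\cdot)$ for some bipartite graph $J$.

For example, **quantum isomorphism is not a right relation**. It is the left relation of the planar graphs [3], and it does not determine $\hom(J,\cdot)$ for any non-planar $J$ [4]. Take $J=K_{3,3}$.

### Standard facts

We use two theorems of Lovász [5]: the counts $\hom(\cdot,G)$ determine $G$, and the functions $\hom(F,\cdot)$ of pairwise non-isomorphic $F$ are linearly independent. They also hold for *bigraphs*, by which we mean bipartite graphs with designated left and right sides, and with side-preserving homomorphisms. We need the following standard variant.

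**Lemma 6.** Let $\mathcal Z$ be a class of connected graphs, or of connected bigraphs, closed under quotients. If $G,H$ are disjoint unions of members of $\mathcal Z$ and $\hom(Z,G)=\hom(Z,H)$ for all $Z\in\mathcal Z$, then $G\cong H$.

*Proof.* By Möbius inversion, the numbers of injective homomorphisms from each $Z\in\mathcal Z$ agree. These numbers are additive over components, so we may delete common components. A remaining component with the most vertices plus edges would embed in only one of $G,H$. ∎

## 2. The axiomatisation

The main change from [2] is to add decks formally instead of forming disjoint unions. Condition (1) is modelled on Scott's cancellation axioms [6]. Step 1 below is the Lovász–Pultr counting argument [5, 7]. Step 2 is the interpolation argument of [8, Lemma 3.6] and [9, Lemma 6].

Consider a category with finite hom-sets, binary products, and a factorisation system $(\mathcal E,\mathcal M)$ in which $\mathcal E$ consists of epimorphisms. An *$\mathcal E$-quotient* of $F$ is an isomorphism class of $\mathcal E$-morphisms out of $F$. Assume that every object has finitely many of them.

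Let $\operatorname{emb}(S,G)$ be the number of $\mathcal M$-morphisms $S\to G$. Given an equivalence relation $\approx$ on isomorphism types, call a function *invariant* if it is constant on equivalence classes. Put
$$\mathcal K=\{F:\hom(F,\cdot)\text{ is invariant}\}.$$

**Proposition 7.** Suppose that $\approx$ satisfies (L1). Let $\Sigma$ be a finite set of isomorphism types closed under $\mathcal E$-quotients, and put $d(G)=(\operatorname{emb}(S,G))_{S\in\Sigma}$. Then
$$d(G)-d(H)\in\operatorname{span}_{\mathbb Q}\{d(A)-d(B):A\approx B\}\tag{2}$$
if and only if $\hom(F,G)=\hom(F,H)$ for all $F\in\mathcal K\cap\Sigma$.

Consequently, an equivalence relation is a left relation if and only if it satisfies (L1) and contains every pair $(G,H)$ that satisfies (2) for all such $\Sigma$.

*Proof.* **Step 1.** Unique factorisation gives
$$\hom(F,\cdot)=\sum_{e:F\to S}\operatorname{emb}(S,\cdot),$$
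where $e$ ranges over the $\mathcal E$-quotients of $F$. The identity contributes $\operatorname{emb}(F,\cdot)$. For any other $e$, the object $S$ has fewer quotients than $F$, since composition with $e$ is injective on quotients and misses the identity. By induction, the functions $\hom(F,\cdot)$ with $F\in\Sigma$ span the same $\mathbb Q$-space $V$ as the functions $\operatorname{emb}(S,\cdot)$ with $S\in\Sigma$.

**Step 2.** Let $p\in V$ be invariant. Write $p=\sum_{j=1}^r\eta_j\varphi_j$, where $\eta_j\neq0$ and the $\varphi_j$ are distinct functions of the form $\hom(F,\cdot)$ with $F\in\Sigma$. By (L1), for every $K$ the function
$$p(\,\cdot\times K)=\sum_j\eta_j\varphi_j(K)\varphi_j$$
is invariant. The $\varphi_j$ are distinct non-zero multiplicative functions on a semigroup, so Dedekind's lemma makes them linearly independent. Hence the vectors $(\varphi_j(K))_j$ span $\mathbb Q^r$, and every $\varphi_j$ is invariant. The invariant part of $V$ is therefore spanned by the $\hom(F,\cdot)$ with $F\in\mathcal K\cap\Sigma$.

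**Step 3.** By linear duality, (2) holds exactly when $p(G)=p(H)$ for every invariant $p\in V$. Step 2 now gives the first assertion.

For the second, note that left relations satisfy (L1) and that every object lies in some $\Sigma$. Moreover, $\approx$ is a left relation exactly when equality of all counts from $\mathcal K$ implies $G\approx H$. ∎

*Proof of Theorem 1.* Let $\Sigma$ consist of the members of $\mathcal C$ on at most $\ell$ vertices.

For left relations, let $\mathcal E$ be the vertex-surjective homomorphisms and $\mathcal M$ the induced embeddings. Then $\operatorname{emb}(S,G)$ is $|\operatorname{Aut}S|$ times the multiplicity of $S$ in $D^L_\ell(G)$.

For right relations, use the opposite category, whose products are disjoint unions. Let $\mathcal E$ correspond to the injective homomorphisms, and $\mathcal M$ to the homomorphisms surjective on both vertices and related tuples. Then $\operatorname{emb}(S,G)$ is $|\operatorname{Aut}S|$ times the multiplicity of $S$ in $D^R_\ell(G)$.

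In both cases (2) is equivalent to (1): clear denominators, reverse pairs to adjust signs, and repeat pairs to obtain the coefficients. Apply Proposition 7. ∎

*Proof of Corollary 2.* Necessity is part of the theorems of [2] stated above. Conversely, assume (i), (ii) and (v).

Suppose that (1) holds for left $\ell$-decks. Put $A=\sum A_i$ and $B=\sum B_i$, so that $A\approx B$ by (ii). By Step 1, the graphs $G'=kG+A$ and $H'=kH+B$ have equal counts from connected graphs on at most $\ell$ vertices. They therefore have equal counts from all graphs on at most $\ell$ vertices, and Step 1 gives $G'\simeq_\ell H'$. Also, (ii) gives $kG+H'\approx kH+G'$. Thus (v) implies (L2), and $\approx$ is the left relation of $\mathcal K$.

The class $\mathcal K$ is closed under $+$. For summands we argue as in [9, Theorem 7]. If $F\in\mathcal K$, then $\hom(F,\cdot+F)$ is invariant. It is a linear combination, with positive coefficients, of the $\hom(F',\cdot)$ over all summands $F'$ of $F$. By Step 2, each such $F'$ lies in $\mathcal K$. ∎

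## 3. Proof of Theorem 3

For fixed $G,H,\ell$, the condition $G\approx^*_\ell H$ is open in $2^{\mathcal C\times\mathcal C}$. Each instance of (L2) or (R2) is therefore $\mathbf\Sigma^0_2$, and so is each instance of (v). The other axioms are closed conditions. Hence all three sets are $\mathbf\Pi^0_3$.

For hardness, consider sequences $S=(S_1,S_2,\dots)$ of sets of primes. The set of sequences in which every $S_i$ is finite is $\mathbf\Pi^0_3$-complete [10, §23.A]. We reduce it continuously to each of our sets, first for simple graphs.

By Erdős's theorem [11], there are graphs of arbitrarily large girth and chromatic number. Choose connected graphs $B_1,B_2,\dots$ so that the girth and chromatic number of each exceed $3$ and the orders of all earlier ones. There are no homomorphisms between distinct $B_i$. Chromatic number excludes one direction, and in the other the image would be a forest. Also, only finitely many $B_i$ map to any given simple graph.

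### 3.1 Left relations

We use a variant of the classical arc-replacement construction (see [12]). Fix $b_i\in V(B_i)$. For a graph $G$, define a matrix $T_i(G)$ indexed by $V(G)$. Its $(x,y)$ entry counts the homomorphisms $B_i\to G[N(x)]$ that send $b_i$ to $y$.

For $n\ge4$, form the *necklace* $N_{i,n}$ from disjoint copies of $B_i$ indexed by $t\in\mathbb Z/n$. Join the vertex $b_i$ of copy $t$, called a *hub*, to every vertex of copy $t+1$. Then
$$\hom(N_{i,n},G)=\operatorname{tr}T_i(G)^n.\tag{3}$$

In $N_{i,n}$, the neighbourhood of a non-hub induces a star. The neighbourhood of a hub induces the disjoint union of a star and the next copy of $B_i$. Hence $T_j(N_{i,n})=0$ for $j\ne i$. The matrix $T_i(N_{i,n})$ is $c_i$ times the cyclic permutation matrix on the hubs, and is zero elsewhere. Here $c_i\ge1$ counts the endomorphisms of $B_i$ fixing $b_i$.

For a finite set $R$ of primes, put $M_R=4\prod_{p\in R}p$. Write $G\sim_{i,R}H$ if $\hom(N_{i,n},G)=\hom(N_{i,n},H)$ for all positive multiples $n$ of $M_R$. This relation becomes coarser as $R$ grows, so the following is an equivalence relation:
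$$G\approx_S H\iff\text{for every $i$ there is a finite $R\subseteq S_i$ with }G\sim_{i,R}H.$$

**Continuity.** Fix $G,H$. For all but finitely many $i$, both $T_i(G)$ and $T_i(H)$ vanish. By (3), $G\sim_{i,R}H$ holds exactly when the non-zero eigenvalues of these two matrices can be matched, with multiplicity, so that matched eigenvalues satisfy $(\lambda/\mu)^{M_R}=1$.

Let $Q_i$ be the finite set of primes dividing the order of some ratio $\lambda/\mu$ that is a root of unity. The matching condition depends only on $R\cap Q_i$. Thus whether $G\approx_S H$ depends on finitely many bits of $S$.

**All $S_i$ finite.** Then $\approx_S$ is the left relation of the connected graphs $N_{i,n}$ with $M_{S_i}\mid n$. It is therefore also the left relation of the componental class they generate.

**Some $S_i$ infinite.** Our description of the matrices gives three facts.

1. $N_{i,4}\not\approx_S\mathbf 0$.
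2. $pN_{i,4}\approx_S N_{i,4p}$ for $p\in S_i$. Indeed, both graphs admit $4p\,c_i^n$ homomorphisms from $N_{i,n}$ whenever $4p\mid n$.
3. If $X$ is a necklace with one hub deleted, then $X\approx_S\mathbf 0$, because every $T_j(X)$ is nilpotent.

Suppose that $\approx_S$ is the left relation of some class $\mathcal F$. By fact 1, some non-empty $F\in\mathcal F$ maps to $N_{i,4}$. Choose $p\in S_i$ with $4p>|F|$. By fact 2, $F$ maps to $N_{i,4p}$. Its image misses a hub, contradicting fact 3. So $\approx_S$ is not a left relation.

### 3.2 Right relations

Re-index the graphs $B_1,B_2,\dots$ as $B_{i,p}$, where $i\ge1$ and $p$ is $0$ or a prime. Obtain $G^*$ from $G$ by replacing every component $B_{i,p}$ with $p\in S_i$ by $B_{i,0}$. Define $G\approx_S H$ to mean $G^*\cong H^*$. This depends continuously on $S$.

**Some $S_i$ infinite.** If $\hom(\cdot,F)$ is invariant, then $\hom(B_{i,0},F)=\hom(B_{i,p},F)=0$ for sufficiently large $p\in S_i$. No such $F$ distinguishes $B_{i,0}$ from $2B_{i,0}$, although these graphs are unrelated. So $\approx_S$ is not a right relation.

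**All $S_i$ finite.** Call $F$ *balanced* if $\hom(B_{i,p},F)=\hom(B_{i,0},F)$ for all $i$ and all $p\in S_i$. For balanced $F$, the function $\hom(\cdot,F)$ is invariant. It remains to distinguish any two unrelated graphs $G,H$ by a balanced graph. We may assume $G=G^*$ and $H=H^*$.

Let $\mathcal Z$ be the set of components of $G+H$. Let $I$ be the finite set of indices $i$ for which some $B_{i,p}$ maps to $G+H$. Put
$$\mathcal B=\{B_{i,p}:i\in I,\ p\in S_i\cup\{0\}\},\qquad M=G+H+\sum_{B\in\mathcal B}B.$$
If $F$ maps to $M$, its balance equations for $i\notin I$ read $0=0$.

Let $v(F)=(\hom(Z,F))_{Z\in\mathcal Z\cup\mathcal B}$. By linear independence, these vectors span $\mathbb Q^{\mathcal Z\cup\mathcal B}$. So do the vectors $v(F\times M)$, since every coordinate of $v(M)$ is positive. Choose graphs $F_1,\dots,F_r$ that map to $M$, include all members of $\mathcal B$, and have spanning vectors $v(F_s)$.

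Let $W\subseteq\mathbb Q^r$ be the subspace of all $x$ such that $\sum_sx_sv(F_s)$ satisfies the balance equations for $i\in I$. It contains a strictly positive vector. To see this, start from $(1,\dots,1)$. Increasing the coefficient of $B\in\mathcal B$ increases the $B$-coordinate and changes no other $\mathcal B$-coordinate, so all these coordinates can be equalised. Consequently, the positive integer points are Zariski dense in $W$.

The balance equations express the coordinates $B_{i,p}$ with $p\in S_i$ in terms of the others, and none of these $B_{i,p}$ lies in $\mathcal Z$. Hence the linear forms
$$L_Z(x)=\sum_sx_s\hom(Z,F_s),\qquad Z\in\mathcal Z,$$
are independent on $W$. For $F=\sum_sx_sF_s$, the counts $\hom(G,F)$ and $\hom(H,F)$ are distinct monomials in these forms. They differ at some positive integer point of $W$, which gives the required balanced graph.

### 3.3 Graphs with loops

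For left relations, relate two graphs if the unions of their loopless components are related by $\approx_S$ and their remaining parts are isomorphic. If all $S_i$ are finite, add all connected graphs with a loop to the defining class. By Lemma 6, this defines the extended relation. If some $S_i$ is infinite, the earlier contradiction applies unchanged.

For right relations, put all graphs with a loop into one new equivalence class. If all $S_i$ are finite, the balanced simple graphs still define the relation. Indeed, every simple $G$ maps to one of them, since $G\not\approx_S G+K_1$.

Now suppose some $S_i$ is infinite, and let $\mathbf 1$ be the looped vertex. If $F$ has a loop and $\hom(\cdot,F)$ is invariant, comparing $\mathbf 1$ with $\mathbf 1+K_1$ gives $F=\mathbf 1$. This target distinguishes nothing, so the earlier argument applies.

Both extensions are continuous in $S$. ∎

## 4. Proof of Theorem 4

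By Step 1 of Proposition 7, identity (1) for left decks implies the same identity with $D^L_\ell$ replaced by $\hom(F,\cdot)$, whenever $|F|\le\ell$.

**Bounded $k$.** Let $o(G)$ be the number of vertices of odd degree. Define $G\approx H$ by $o(G)=o(H)$. Since $o(G\times K)=o(G)o(K)$, (L1) holds. Moreover,
$$\hom(K_{1,2^t},G)=\sum_v\deg(v)^{2^t}\equiv o(G)\pmod{2^t}.$$
Thus (1) at level $2^t+1$ gives $2^t\mid k\,(o(G)-o(H))$. If $k$ is bounded, taking $t$ large gives $G\approx H$. So the weakened axiom holds.

However, $K_{2n+1}\approx\mathbf 0$ for all $n$, so $\mathcal K=\{\mathbf 0\}$. Since $K_2\not\approx\mathbf 0$, the relation is not left.

**At most $c$ distinct pairs.** Define $G\approx H$ if $|G|=2^a|H|$ for some $a\in\mathbb Z$. Again (L1) holds. Apply (1) at level $2c+1$ to the functions $\hom(jK_1,G)=|G|^j$, for $0\le j\le2c+1$. At most $2c+2$ different orders occur. By the Vandermonde determinant, the two sides have the same multiset of orders. Counting the terms in the class of $G$ gives $G\approx H$, so the weakened axiom holds.

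However, $K_n\approx K_{2n}$ for all $n$ forces $\mathcal K=\{\mathbf 0\}$, while $K_1\not\approx K_3$. This proves (a).

**Undecidability.** The rule "$A\approx B$ implies $G\approx H$" holds in all left relations exactly when every $F$ with $\hom(F,A)=\hom(F,B)$ satisfies $\hom(F,G)=\hom(F,H)$. This is a $\Pi^0_1$ condition.

Having no root in $\mathbb N^r$ is a $\Pi^0_1$-complete property of integer polynomials $P(y_1,\dots,y_r)$ [13]. We reduce from this problem. Such reductions for homomorphism counts go back to [14], where the unknown is the target; here it is the source.

Put $q=2r$. Given a properly $q$-coloured graph $C$ and a proper $q$-colouring $\gamma$ of $F$, let $h_C(F,\gamma)$ count the colour-preserving homomorphisms $F\to C$. Then
$$\sum_\gamma h_C(F,\gamma)=\hom(F,C).$$
We have $h_{K_q}=1$, and $h_Ch_{C'}$ is the function of the fibre product of $C$ and $C'$ over $K_q$. Thus the integer combinations of the $h_C$ form a ring $\mathcal R$, closed under permuting colours.

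Let $X_1,\dots,X_q$ be the colour classes of $\gamma$. Duplicating vertex $a$ of $K_q$ shows that $2^{|X_a|}\in\mathcal R$. Duplicating $a$ and $b$, and deleting the edge between the duplicates, shows that $\mathcal R$ contains the number $i_{ab}$ of independent subsets of $X_a\cup X_b$. Hence $\mathcal R$ contains
$$y_s=i_{2s-1,2s}-2^{|X_{2s-1}|}-2^{|X_{2s}|}+1.$$
This counts the independent subsets of $X_{2s-1}\cup X_{2s}$ that meet both classes, so $y_s\in\mathbb N$.

Compute integers $a_C$ such that
$$Q(F,\gamma):=\prod_{\sigma\in\operatorname{Sym}(q)}P\bigl(y(F,\sigma\gamma)\bigr)^2=\sum_Ca_Ch_C(F,\gamma).$$
Put $A=K_q+\sum_{a_C>0}a_CC$ and $B=K_q+\sum_{a_C<0}|a_C|C$. For connected $q$-colourable $F$, we have $\hom(F,B)>0$ and
$$\hom(F,A)-\hom(F,B)=\sum_\gamma Q(F,\gamma)\ge0.\tag{4}$$

The rule "$A\approx B$ implies $K_q\approx\mathbf 0$" fails exactly when some non-empty $q$-colourable $F$ has $\hom(F,A)=\hom(F,B)$. In that case (4) vanishes for each component of $F$, so $P$ has a root in $\mathbb N^r$.

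Conversely, let $(z_1,\dots,z_r)\in\mathbb N^r$ be a root. Take a complete $q$-partite graph with parts larger than every $z_s$. For each $s$, delete a matching of size $z_s$ between parts $2s-1$ and $2s$. In the resulting graph $F$, the natural colouring has $y_s=z_s$.

Choose one unmatched vertex in each part. These form a $q$-clique, and every other vertex is adjacent to $q-1$ of them. Thus $F$ is connected, and its $q$-colouring is unique up to permutation. So (4) vanishes and the rule fails.

Finally, the relation generated by $(A,B)$ under (L1) has $\mathcal K=\{F:\hom(F,A)=\hom(F,B)\}$. By Proposition 7, $G\approx^L_\ell H$ is decidable for each $\ell$, and it holds for all $\ell$ exactly when the rule is valid. A computable bound on $\ell$ would therefore decide validity. ∎

## 5. Proof of Theorem 5

The proof rests on a cancellation law for graph exponentiation. Its use of logarithms is in the spirit of Duffus and Rival's work on powers of posets [15].

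**Proposition 8.** Let $F$ be a simple graph containing a triangle. If $G,H$ are bipartite and $\hom(G\times K,F)=\hom(H\times K,F)$ for all simple $K$, then $G\cong H$.

*Proof of Theorem 5.* Let $\approx$ be a left relation that is also the right relation of a class $\mathcal F$. It is preserved under $+$, so $\mathcal K$ is componental, as in the proof of Corollary 2. Hence $\approx$ satisfies (iii).

If no member of $\mathcal F$ contains a triangle, then $G+K_3\approx H+K_3$ for all $G,H$, so all graphs are related. Otherwise, let $G\approx H$. By (L1), Proposition 8 applies to $G\times K_2$ and $H\times K_2$. ∎

*Proof of Proposition 8.* Every bipartite graph maps to $F$, so we may cancel common components and assume that $G,H$ have none. Taking $K=K_1$ gives $|G|=|H|$. If both graphs are edgeless, they are now empty and we are done. Suppose, for a contradiction, that $G$ has an edge.

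For a bigraph $\Gamma$ with sides $U,W$, define a bigraph $X(\Gamma)$. Its left vertices are the maps $f:U\to V(F)$ and its right vertices are the maps $g:W\to V(F)$. Join $f$ to $g$ if $f(u)g(w)\in E(F)$ for every edge $uw$ of $\Gamma$.

Put $\Gamma=G\times K_2$ and $\Gamma'=H\times K_2$, with sides given by the second coordinate. For a bigraph $K$, homomorphisms $K\to X(\Gamma)$ correspond to graph homomorphisms $G\times K\to F$. Lovász's theorem gives $X(\Gamma)\cong X(\Gamma')$. We will deduce that $\Gamma$ and $\Gamma'$ have a common component. This is a contradiction, because as graphs $\Gamma\cong2G$ and $\Gamma'\cong2H$.

Let $C_1,\dots,C_s$ be the components of $\Gamma$ that have an edge, with sides $U_j,W_j$. Let $U_0,W_0$ be the sets of isolated vertices on the two sides.

**Step 1: a canonical family of neighbourhoods.** Call a component of $F$ *complex* if it is neither an isolated vertex nor complete bipartite. Let $\delta$ be the maximum degree in complex components, and let $\mathcal A$ be the set of neighbourhoods of size $\delta$ in those components. Let $\Delta$ be the maximum degree of $F$, and let $\mathcal A'$ be the set of all neighbourhoods of size $\Delta$. Either $\mathcal A\subseteq\mathcal A'$ or these families are disjoint. Each member of $\mathcal A'\setminus\mathcal A$ is a side of a complete bipartite component.

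The vertices of a set $A\in\mathcal A$ do not all have the same neighbourhood. Otherwise, by maximality of $\delta$, each of their common neighbours would have neighbourhood exactly $A$, and the component would be complete bipartite.

Call a left vertex of $X(\Gamma)$ *active* if it has two neighbours with different neighbourhoods. Let $\mathcal O$ be the set of neighbourhoods of largest size among active vertices. This definition depends only on the bigraph $X(\Gamma)$.

For every left vertex $f$,
$$N(f)=V(F)^{W_0}\times\prod_{w\in W\setminus W_0}\ \bigcap_{u\in N(w)}N(f(u)).$$
If $f$ is not isolated, each $f(U_j)$ lies in one component of $F$. If all these components are complete bipartite, then $f$ is inactive. So for active $f$, some $f(U_j)$ lies in a complex component, and
$$|N(f)|\le\beta_j:=|F|^{|W_0|}\,\delta^{|W_j|}\prod_{1\le i\le s,\ i\ne j}\Delta^{|W_i|}.$$
If equality holds, connectivity forces $N(f(u))$ to be the same set $A_i$ for all $u\in U_i$. Here $A_j\in\mathcal A$, and $A_i\in\mathcal A'$ for $i\ne j$. The neighbourhood of $f$ is then
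$$\Omega(A_1,\dots,A_s):=V(F)^{W_0}\times\prod_{i=1}^sA_i^{W_i}.$$
Conversely, every such choice arises from a map $f$ constant on each $U_i$. This $f$ is active, because $A_j$ contains vertices with different neighbourhoods.

Thus $\mathcal O$ consists of these sets, taken over all $j$ maximising $\beta_j$. In particular, for each $j$, the number $m_j$ of members of $\mathcal O$ with $A_j=A$ is independent of $A\in\mathcal A$. At least one $m_j$ is positive.

**Step 2: local invariants.** Let $\Omega$ be a non-empty neighbourhood in any graph. For $\emptyset\ne Y\subseteq\Omega$, let $c(Y)\ge1$ be the number of common neighbours of $Y$. By Möbius inversion, there are unique real numbers $\mu_\Omega(E)$, for non-empty $E\subseteq\Omega$, with
$$\log c(Y)=\sum_{Y\subseteq E\subseteq\Omega}\mu_\Omega(E).$$
For a non-empty family $(E_a)_{a\in I}$ of subsets of $\Omega$ with non-empty intersection, put
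$$\theta_\Omega\bigl((E_a)_{a\in I}\bigr)=\left|\sum_{\emptyset\ne I'\subseteq I}(-1)^{|I'|}\log\frac{|\bigcap_{a\in I'}E_a|}{|\Omega|}\right|.$$
If the intersection is empty, put $\theta_\Omega=0$. For a connected bigraph $J$ with an edge and sides $U_J,W_J$, define
$$t_J(\Omega)=\sum_{(E_a)_{a\in U_J}}\ \prod_{a\in U_J}|\mu_\Omega(E_a)|\prod_{b\in W_J}\theta_\Omega\bigl((E_a)_{a\in N(b)}\bigr),$$
where each $E_a$ ranges over the non-empty proper subsets of $\Omega$.

For $A\in\mathcal A'\setminus\mathcal A$, the function $c$ is constant, so $t_J(A)=0$. For $A\in\mathcal A$ it is not constant, so $\mu_A(B)\ne0$ for some $\emptyset\neq B\subsetneq A$. The term with all $E_a=B$ is then positive, and $t_J(A)>0$.

**Step 3: evaluation.** We claim that for $\Omega=\Omega(A_1,\dots,A_s)\in\mathcal O$,
$$t_J(\Omega)=\sum_{j=1}^st_J(A_j)\hom(J,C_j).\tag{5}$$

For $j\ge1$, $u\in U_j$ and $\emptyset\ne B\subsetneq A_j$, let
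$$E(u,B)=\{g\in\Omega:g(N(u))\subseteq B\}.$$
This is a non-empty proper subset of $\Omega$. Common neighbours can be chosen coordinatewise, so
$$c(Y)=|F|^{|U_0|}\prod_{u\in U\setminus U_0}c\bigl(\{g(w):g\in Y,\ w\in N(u)\}\bigr),$$
where the factors on the right are computed in $F$. Take logarithms and use uniqueness of $\mu_\Omega$. For $\emptyset\ne E\subsetneq\Omega$, this gives
$$\mu_\Omega(E)=\sum_{j,\ u\in U_j,\ B:\ E(u,B)=E}\mu_{A_j}(B).$$
The set $E(u,B)$ determines $N(u)$, hence $j$, and it also determines $B$. All terms of this sum are therefore equal, and the identity remains true with absolute values on every term.

Next, we have
$$\theta_\Omega\bigl((E(u_a,B_a))_{a\in I}\bigr)=\Bigl|\bigcap_{a\in I}N(u_a)\Bigr|\cdot\theta_{A_j}\bigl((B_a)_{a\in I}\bigr).\tag{6}$$
The right side means $0$ if the $u_a$ have no common neighbour. Otherwise, $C_j$ is the component containing them.

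To prove (6), first suppose that the sets $E(u_a,B_a)$ have empty intersection. Then so do the $B_a$, and both sides vanish. Otherwise, each logarithm on the left is a sum over coordinates $w\in W$. If $w$ is not adjacent to some $u_a$, its contribution does not depend on whether $a\in I'$, so it cancels in the alternating sum. (Include $I'=\emptyset$, which contributes zero.) Each common neighbour contributes exactly the alternating sum for $(B_a)_{a\in I}$. This proves (6).

Substitute both formulas into the definition of $t_J(\Omega)$. Since $J$ is connected, only tuples $(u_a)$ lying in a single $C_j$ contribute. For this $j$, the sum over $(B_a)$ gives $t_J(A_j)$, and the sum over $(u_a)$ gives
$$\sum_{(u_a)}\ \prod_{b\in W_J}\Bigl|\bigcap_{a\in N(b)}N(u_a)\Bigr|=\hom(J,C_j).$$
This proves (5).

**Step 4: conclusion.** Summing (5) over $\mathcal O$ gives
$$\sum_{\Omega\in\mathcal O}t_J(\Omega)=\Bigl(\sum_{A\in\mathcal A}t_J(A)\Bigr)\hom\Bigl(J,\sum_jm_jC_j\Bigr).$$
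The left side is an isomorphism invariant of $X(\Gamma)$. The first factor on the right is positive and depends only on $F$ and $J$. The same formula holds for $\Gamma'$, with both sides zero if $\Gamma'$ is edgeless.

Hence $\sum_jm_jC_j$ and the corresponding bigraph $\sum_jm'_jC'_j$ for $\Gamma'$ have equal counts from all connected bigraphs with an edge. By Lemma 6 they are isomorphic. Since some $m_j$ is positive, $\Gamma$ and $\Gamma'$ have a common component, which is the required contradiction. ∎

We leave open whether isomorphism and the total relation are the only relations on simple graphs that are both left and right.
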